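\documentclass[10pt]{article}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Mfd}{\mathbf{Mfd}}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\Cospan}{\mathbf{Cospan}}
\newcommand{\EAlg}{E_\infty\text{-}\mathbf{Alg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Map}{Map}
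\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\TFT}{TFT}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\colim}{colim}

\title{\bfseries Topological Field Theories in Cospans are Higher Hochschild Homology, Except in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent M\"uller and Woike showed that higher Hochschild homology with coefficients in an $E_\infty$-algebra with $G$-action defines a $G$-equivariant topological field theory with values in cospans. We prove a converse. In dimension $n\neq 2$, higher Hochschild homology identifies the space of all such theories with the space of $E_\infty$-algebras with $\SO(n)\times G$-action. The theories are not assumed to be extended. The result holds for every tangential structure and for cospans in every $(\infty,1)$-category with finite colimits. In dimension two it holds under a condition on the rotation action, and without this condition it fails for $E_\infty$-algebras over every field.
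\end{abstract}

\tableofcontents

\section{Introduction}

A topological field theory with values in spans or cospans assigns to each manifold an object of fields or of observables, subject to a single gluing law: one may cut along \emph{closed} hypersurfaces. The standard examples obey a much stronger law. They can be computed from arbitrary open covers, and hence from their value on a disk.

The main theorem of M\"uller and Woike \cite{MW} provides such examples. For a discrete group $G$ and an $E_\infty$-algebra $A$ over a field with $G$-action, it turns equivariant higher Hochschild chains into a symmetric monoidal $(\infty,1)$-functor
\[
Z_A=\int_? A\colon G\text{-}\Cob(n)\longrightarrow\Cospan(\EAlg).
\]
In this article we determine whether there are any other theories. The closest earlier results either construct examples or assume the stronger gluing law:

\begin{itemize}
\item Calaque, Haugseng and Scheimbauer \cite[Chapter~4]{CHS} construct fully extended theories with values in the iterated (co)spans of \cite{Hau}. Together with the cobordism hypothesis \cite{LurTFT}, their work describes all \emph{fully extended} theories with these targets. This gives no information on theories that are only defined on closed $(n-1)$-manifolds and the bordisms between them.

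\item Higher Hochschild homology is characterized axiomatically by Ginot, Tradler and Zeinalian \cite{GTZ}, and factorization homology by Ayala and Francis \cite{AF}. Their excision axioms include gluing along non-compact hypersurfaces, and in particular the attachment of a single handle.

\item In dimension two, Marx and Mehta \cite{MM} classify commutative Frobenius pseudomonoids in spans of sets by $2$-Segal cosymmetric sets. Their notion of a coherent theory is algebraic and does not ask for a functor on the $(\infty,1)$-category of bordisms.
\end{itemize}

Our main result is that the weak gluing law implies the strong one. Fix a tangential structure $\theta\colon B\to B\Or(n)$ and an $(\infty,1)$-category $\cat C$ with finite colimits. Let $\TFT^\theta_n(\cat C)$ be the space of symmetric monoidal functors $\Cob^\theta(n)\to\Cospan(\cat C)$. Evaluating a theory on $\theta$-disks gives a functor $B\to\cat C$, which we call its coefficient system.
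\\[2ex]
\noindent\textbf{Theorem~\ref{thmmain}.} {\itshape Higher Hochschild homology defines an inclusion of path components
\[
\Map(B,\cat C^\simeq)\longrightarrow\TFT^\theta_n(\cat C),\qquad A\longmapsto Z_A .
\]
For $n\neq2$ it is an equivalence. For $n=2$ its image contains every theory whose coefficient system is spherical.}
\\[2ex]
The setting of \cite{MW} is $B=B\SO(n)\times BG$ and $\cat C=\EAlg$, where $G$ may now be a topological group. A coefficient system is then an $E_\infty$-algebra $A$ with a homotopy coherent action of $\SO(n)\times G$, and the coefficients used in \cite{MW} have trivial $\SO(n)$-action. For $n=2$, such an $A$ is spherical as soon as rotation through $4\pi$ is trivial in $\pi_1\Aut(A)$.

The restriction in dimension two is necessary. For spans of spaces, sphericity is exactly the condition under which the value on the disk determines the theory (Proposition~\ref{propthin}). For the original target the range of dimensions is optimal:
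\\[2ex]
\noindent\textbf{Theorem~\ref{thmsharp}.} {\itshape Let $k$ be any field and $G$ any group. Every symmetric monoidal functor $G\text{-}\Cob(n)\to\Cospan(\EAlg)$ is the higher Hochschild homology of an $E_\infty$-algebra over $k$ with $\SO(n)\times G$-action if and only if $n\neq2$.}
\\[2ex]
The proof of the main theorem does not use the cobordism hypothesis. It is an induction on the dimension, in which one evaluates a theory on circle bundles and takes homotopy fixed points. Induction by dimensional reduction, with a condition on the $2$-sphere in the base case, also appears in Schommer-Pries's invertibility criterion for once-extended theories \cite{SP}. There, corners of codimension two allow one to work with single handles. We have no corners, and use the actions of diffeomorphism groups instead. The categorical input is the adjunction between twisted arrows and spans \cite{HHLN}, together with a description of slices of the bordism category as in \cite{BSZ}.

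We do not classify the additional theories that exist in dimension two.

\subparagraph{Conventions.} Categories are $(\infty,1)$-categories, limits and colimits are homotopy limits and colimits, and group actions are homotopy coherent. We write $\cat S$ for the category of spaces and $\T=\R/\Z$. The objects of $\EAlg$ are $E_\infty$-algebras in unbounded chain complexes over $k$. Manifolds are smooth, and corners are smoothed without comment.

\section{Higher Hochschild homology and gluing along closed hypersurfaces}

In this section we introduce the weak gluing law and study its behaviour under reduction along a circle.

Let $\Mfd_n$ be the category of interiors of compact $n$-manifolds and spaces of embeddings. Functors on it are evaluated on compact manifolds by passing to the interior. A $\theta$-structure on $M$ is a lift $\ell\colon M\to B$ of the tangent classifier. Let $\Mfd_n^\theta\to\Mfd_n$ be the right fibration whose fibre over $M$ is the space of $\theta$-structures. The full subcategory of $\Mfd^\theta_n$ on the copies of $\R^n$ is equivalent to $B$, and the category of such disks over $(M,\ell)$ is the homotopy type of $M$; see \cite[Section~2]{AF}. The left Kan extension of a functor $A\colon B\to\cat C$ to $\Mfd_n^\theta$ is therefore given by the finite colimit
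\[
\int_{(M,\ell)}A=\colim\bigl(M\xrightarrow{\ \ell\ }B\xrightarrow{\ A\ }\cat C\bigr).
\]
We call this \emph{higher Hochschild homology}. If $B=B\SO(n)\times BG$ and $A$ factors through $BG$, it is the bar construction $\varphi^*EG\otimes^{\mathbb L}_GA$ of \cite{MW}, where $\varphi\colon M\to BG$ is the second component of $\ell$.

Suppose that $M$ is the interior of $\overline M_1\cup_N\overline M_2$, where the $\overline M_i$ are compact and the closed manifold $N$ is a union of boundary components of each of them. Enlarging their interiors by a tubular neighbourhood of $N$ gives a \emph{gluing square}
\begin{equation}\label{eqglue}
\begin{tikzcd}
N\times\R\ar[r]\ar[d]&M_1\ar[d]\\ M_2\ar[r]&M .
\end{tikzcd}
\end{equation}
Here $N$ may be empty or disconnected.

\begin{definition}
A functor $F\colon\Mfd_n^\theta\to\cat C$ is a \emph{gluing functor} if $F(\emptyset)$ is initial and $F$ sends gluing squares to pushouts. Its \emph{coefficient system} is its restriction $A\colon B\to\cat C$ to disks. We call $F$ \emph{local} if the counit $\int_?A\to F$ is an equivalence.
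\end{definition}

\begin{lemma}\label{lemff}
The assignment $A\mapsto\int_?A$ is an equivalence from $\Fun(B,\cat C)$ to the category of local gluing functors.
\end{lemma}

\begin{proof}
A gluing square is a pushout of spaces over $B$, so $\int_?A$ is a gluing functor. Left Kan extension along a fully faithful functor is fully faithful.
\end{proof}

\begin{lemma}\label{lemone}
For $n=1$ every gluing functor is local.
\end{lemma}

\begin{proof}
Every object is a disjoint union of intervals and circles, and a circle is glued from two intervals along a closed $0$-manifold.
\end{proof}

A \emph{gluing presheaf} is a gluing functor $F\colon\Mfd_n\to\cat S^\op$, regarded as a presheaf of spaces. It sends \eqref{eqglue} to a pullback. We refer to points of $F(M)$ as $F$-structures on $M$. The group $\Or(n)$ acts on $Y=F(\R^n)$, and the counit becomes a map
\[
F(M)\longrightarrow F^\loc(M)=\Gamma(M;Y)
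\]
to the space of sections of the bundle with fibre $Y$ associated with the frame bundle. We refer to these sections as $Y$-structures. They can be pulled back along any map of tangent bundles which is a fibrewise isomorphism.

\begin{definition}\label{defspherical}
An $\Or(2)$-space $Y$ is \emph{spherical} if every $y\in Y$ extends to a $Y$-structure on $S^2$. Since $S^2$ has Euler number two, this means that the orbit $\rho_y\colon\SO(2)\to Y$ satisfies $\rho_y^2=1$ in $\pi_1(Y,y)$. For $n=2$, a coefficient system $A\colon B\to\cat C$ is \emph{spherical} if for each component of $B$ there is a $\theta$-structure $\ell\colon S^2\to B$ landing in it such that $A\circ\ell$ is equivalent to a constant functor.
\end{definition}

\begin{lemma}\label{lemyoneda}
Let $F\colon\Mfd_n^\theta\to\cat C$ be a gluing functor. For $c\in\cat C$, let $F_c(M)$ be the space of pairs consisting of a $\theta$-structure $\ell$ on $M$ and a map $F(M,\ell)\to c$. Then $F_c$ is a gluing presheaf, and $F$ is local if all $F_c$ are local. For $\cat C=\cat S^\op$ it suffices to take $c=*$. If $n=2$ and the coefficient system of $F$ is spherical, then so is $F_c(\R^2)$.
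\end{lemma}

\begin{proof}
The $\theta$-structures form a local gluing presheaf. So both properties of $F_c$ can be tested on the fibres over a given $\ell$, where they are the corresponding properties of $\Map(F(-),c)$. Now apply the Yoneda lemma. For the last claim, a map $A(b)\to c$ extends over $S^2$ whenever $A\circ\ell$ is constant.
\end{proof}

For the rest of this section, $F$ is a gluing presheaf in dimension $n\geq 1$ and $Y=F(\R^n)$. For a principal $\T$-bundle $E\to P$ over an object of $\Mfd_{n-1}$ we set
\[
\overline F(E)=F(E)^{h\T},\qquad F'(P)=\overline F(P\times\T),\qquad Y_1=F'(\R^{n-1}).
\]
The preimage in $E$ of a closed hypersurface is closed, and homotopy fixed points preserve limits. Thus $F'$ is a gluing presheaf in dimension $n-1$, and $\overline F$ is a gluing functor to $\cat S^\op$ for the tangential structure $B\Or(n-1)\times B\T$. Forgetting the fixed point structure and restricting to a short interval around $0\in\T$ gives a natural map
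\[
\pi\colon F'(P)\longrightarrow F(P\times\R).
\]

\begin{lemma}\label{lemcircle}
\begin{enumerate}
\item[(a)] If $N$ is a closed $(n-1)$-manifold, then $F(N\times\T)\simeq\Map(\T,F(N\times\R))$ as $\T$-spaces, and $\pi\colon F'(N)\to F(N\times\R)$ is an equivalence.
\item[(b)] The map $\pi\colon Y_1\to Y$ has a section.
\item[(c)] For $n\geq2$, the forgetful map $j\colon Y_1\to F(\R^{n-1}\times\T)$ has a retraction.
\item[(d)] Let $d\in\mathrm{SL}_n(\Z)$ be a diagonal matrix. Its action on $\R^{n-1}\times\T$ induces a self-map of $Y_1$ which is homotopic to the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lemone} to $F(N\times-)$ and use the invariant framing of $\T$. Then take homotopy fixed points.

(b) Choose a tubular neighbourhood $S^{n-1}\times\R\subset\R^n$ and a chart $\R^{n-1}\subset S^{n-1}$ such that the resulting self-embedding of $\R^n$ is isotopic to the identity. By naturality of $\pi$, the composite
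\begin{equation}\label{eqsigma}
\sigma\colon Y\longrightarrow F(S^{n-1}\times\R)\simeq F'(S^{n-1})\longrightarrow Y_1
\end{equation}
is a section.

(c) Choose a tubular neighbourhood $S^{n-2}\times\R\subset\R^{n-1}$. The composite
\[
Y_1\longrightarrow F'(S^{n-2}\times\R)=F(S^{n-2}\times\R\times\T)^{h\T}\longrightarrow F(S^{n-2}\times\R\times\T)
\]
factors through $j$, so it suffices to find retractions of its two factors. For the first one, restrict to a disk. For the second one, apply (a) to $F$ and then to $F'$. This gives $\T$-equivariant equivalences
\[
F(S^{n-2}\times\T\times\R)\simeq F'(S^{n-2}\times\T)\simeq\Map(\T,F'(S^{n-2}\times\R)).
\]
They identify the second factor with the inclusion of the constant loops, which has a retraction.

(d) Set $Y_r=F(\R^{n-r}\times\T^r)^{h\T^r}$. The restriction $Y_{r+1}\to Y_r$ is the map $\pi$ for the gluing presheaf $F(-\times\T^r)^{h\T^r}$. It has a section by (b), and $Y_n\to Y_{n-1}$ is an equivalence by (a) with $N$ a point.

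The group $\mathrm{SL}_n(\Z)$ acts on $Y_n$. The transvection $g(x)=(x_1,x_2+x_1,x_3,\dots,x_n)$ restricts to a $\T^{n-1}$-equivariant diffeomorphism of $(-\varepsilon,\varepsilon)\times\T^{n-1}$ which is equivariantly isotopic to the identity. So $g$ acts on $Y_{n-1}$, and hence on $Y_n$, by a map homotopic to the identity. The conjugates of $g$ by permutation matrices generate $\mathrm{SL}_n(\Z)$, so the same holds for $d$. Finally, $Y_n\to Y_1$ commutes with $d$ and has a section.
\end{proof}

\begin{lemma}\label{lembundle}
If $\overline F$ is local, then so is $F'$, and $\overline F(E)\simeq\Gamma(P;Y_1)$ naturally in the bundle $E\to P$. In particular, automorphisms of $E$ covering $\id_P$ act on $\overline F(E)$ by maps homotopic to the identity.
\end{lemma}

\begin{proof}
The coefficient system of $\overline F$ is $Y_1$ with an action of $\Or(n-1)\times\T$. We have to see that this action factors through $\Or(n-1)$. It is obtained by letting $\Or(n-1)\times\T\times\T$ act on $F(\R^{n-1}\times\T)$ through the addition of $\T$, taking homotopy fixed points for the last factor, and passing to the action of the quotient group. The product of $\Or(n-1)$ with the antidiagonal circle maps isomorphically to this quotient, and the antidiagonal acts trivially on $\R^{n-1}\times\T$.
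\end{proof}

\section{Classification of homotopical equivariant topological field theories}

We first identify field theories with gluing functors. We then prove that gluing functors are local, and finish with the exceptions in dimension two.

\subsection{The category of cobordisms and its twisted arrows}

Let $\cat B=\Cob^\theta(n)$ be the symmetric monoidal category of closed $(n-1)$-manifolds and bordisms with $\theta$-structure, obtained by completing the Segal space of \cite{CS}. For $B=B\SO(n)\times BG$ this is the category $G\text{-}\Cob(n)$ of \cite{MW}. We use two standard properties. Every object is dualizable, with a cylinder as evaluation. The mapping space $\cat B(x,y)$ is the disjoint union, over the diffeomorphism types of bordisms $W$, of the homotopy quotients by $\Diff_\partial(W)$ of the space of $\theta$-structures on $W$ relative to the boundary.

The twisted arrow category $\Tw(\cat B)$ has bordisms as objects. A morphism $f\to f'$ is a factorization $f'\simeq b\circ f\circ a$. There is a symmetric monoidal functor
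\[
u\colon\Tw(\cat B)\longrightarrow\Mfd_n^\theta
\]
sending a bordism to its interior. Indeed, an $r$-simplex of twisted arrows is a $(2r+1)$-simplex of the Segal space of bordisms. This is a $\theta$-manifold with a proper map to an interval which is a submersion over subintervals $I_0\leq\dots\leq I_{2r+1}$. For $0\leq s\leq r$, take the part lying over the open interval spanned by $I_{r-s}$ and $I_{r+1+s}$. These parts form a chain of $r$ embeddings. The construction is compatible with simplicial operators, smooth families and disjoint unions, and yields $u$ after completion.

Let $i\colon\cat B_{\emptyset/}\to\Tw(\cat B)$ be the symmetric monoidal functor given by the fibre of the source map over $\emptyset$. The last statement of the next lemma is proved for oriented bordisms, even with corners, by Barkan, Steinebrunner and Zhang \cite{BSZ}.

\begin{lemma}\label{lemslice}
Let $M\colon\emptyset\to z$ and $f\colon x\to y$ be bordisms. Recording the position of $M$ identifies the fibre over $f$ of
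\[
-\circ(\id_x\sqcup M)\colon\cat B(x\sqcup z,y)\longrightarrow\cat B(x,y)
\]
with $\Map(uM,uf)$. In particular, $ui\colon\cat B_{\emptyset/}\to\Mfd_n^\theta$ is an equivalence.
\end{lemma}

\begin{proof}
Let $W$ be the compact manifold underlying $f$. By isotopy extension, the space of embeddings of $M$ into $\inte W$ is a disjoint union of homogeneous spaces $\Diff_\partial(W)/\Diff_\partial(W\setminus\inte M)$. There is one for each diffeomorphism type of the complement relative to its boundary. This proves the claim without tangential structures. It follows in general because the space of $\theta$-structures on the complement, relative to its boundary, is the fibre of the restriction of $\theta$-structures from $W$ to $M$. The case $x=\emptyset$ says that $ui$ is fully faithful, and $ui$ is essentially surjective by definition.
\end{proof}

From now on we identify $\cat B_{\emptyset/}$ with $\cat M=\Mfd_n^\theta$, so that $ui\simeq\id$.

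\subsection{Field theories as gluing functors}

The category $\Cospan(\cat C)$ is symmetric monoidal under the coproduct of $\cat C$; see \cite{Hau}.

\begin{proposition}\label{proptft}
The space $\TFT^\theta_n(\cat C)$ is equivalent to the space of gluing functors $\Mfd_n^\theta\to\cat C$. The theory corresponding to $F$ sends a bordism $W\colon N_0\to N_1$ to the cospan $F(N_0\times\R)\to F(W)\leftarrow F(N_1\times\R)$.
\end{proposition}

\begin{proof}
\emph{Step 1: Passing to twisted arrows.} By \cite[Theorem~A]{HHLN}, the twisted arrow construction is left adjoint to the span construction. Thus functors $\cat B\to\Cospan(\cat C)$ correspond naturally to those functors $Z\colon\Tw(\cat B)\to\cat C$ which send the squares with vertices $g$, $gf$, $hg$, $hgf$ to pushouts. By the pasting law it suffices to ask this when $g$ is an identity. Both adjoints preserve finite products, so the adjunction passes to commutative monoids. Hence $\TFT^\theta_n(\cat C)$ is the core of the full subcategory $\cat Z\subset\Fun^\otimes(\Tw(\cat B),\cat C)$ defined by the pushout condition.

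The unit of $\cat M$ is initial. Therefore symmetric monoidal functors $F\colon\cat M\to\cat C$ are the same as functors sending finite disjoint unions to coproducts \cite[Proposition~2.4.3.9]{HA}. The images under $u$ of the squares with $g=\id$ are precisely the gluing squares. So $Fu$ lies in $\cat Z$ if and only if $F$ is a gluing functor. As $Fui\simeq F$, it remains to construct a monoidal equivalence $Ziu\simeq Z$, naturally in $Z\in\cat Z$.

\emph{Step 2: A localization.} Consider the symmetric monoidal comma categories
\[
\cat E=\{(q,\,M,\,f,\ q\sqcup iM\to f)\},\qquad\cat E'=\{(M,\,f,\ M\to uf)\},
\]
where $q,f\in\Tw(\cat B)$ and $M\in\cat M$. The composite $M\to uq\sqcup M\to uf$ defines a symmetric monoidal functor $\lambda\colon\cat E\to\cat E'$ over $\cat M\times\Tw(\cat B)$. We claim that $\lambda$ is a localization.

Fix $M\colon\emptyset\to z$ and $f\colon x\to y$. The classifying space of the fibre $\cat E_{M,f}$ is the colimit of the spaces $\Map(q\sqcup iM,f)$ over $q\in\Tw(\cat B)^\op$. For $q\colon x'\to y'$, this space is the fibre over $f$ of the composition map $\cat B(x,x')\times\cat B(y'\sqcup z,y)\to\cat B(x,y)$. The colimit of these products is a coend, which equals $\cat B(x\sqcup z,y)$ by the co-Yoneda lemma. Colimits of spaces commute with base change, so Lemma~\ref{lemslice} shows that $\lambda$ identifies $|\cat E_{M,f}|$ with $\Map(M,uf)=\cat E'_{M,f}$.

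A morphism of cartesian or of cocartesian fibrations which is a localization on each fibre is a localization \cite[Proposition~2.1.4]{Hin}. Apply this first, for fixed $f$, to the cartesian fibrations over $\cat M$, and then to the cocartesian fibrations over $\Tw(\cat B)$. This proves the claim. Consequently restriction along $\lambda$ is fully faithful on symmetric monoidal functors \cite[Proposition~4.1.7.4]{HA}.

\emph{Step 3: The equivalence.} On $\cat E$ we have the monoidal transformation
\[
Z(iM)\longrightarrow Z(q)\sqcup Z(iM)\simeq Z(q\sqcup iM)\longrightarrow Z(f).
\]
By Step 2 it descends to $\cat E'$. Restricting along $f\mapsto(uf,f,\id)$ gives a monoidal transformation $\eta\colon Ziu\to Z$, natural in $Z$.

Given $f\colon x\to y$, let $M\colon\emptyset\to x^\vee\sqcup y$ be the same manifold with its whole boundary outgoing. The factorization $f\simeq(\ev_x\sqcup\id_y)\circ(\id_x\sqcup M)$ is an object of $\cat E$ lying over $(uf,f,\id)$. By the pushout condition, $\eta_f$ is therefore a cobase change of $Z(\id_{x^\vee})\to Z(\ev_x)$. This map is one of the two legs of an evaluation morphism in $\Cospan(\cat C)$. Every object $c$ is self-dual there, with evaluation $c\sqcup c\to c\leftarrow\emptyset$. By uniqueness of duals, both legs of any evaluation are equivalences. Hence so is $\eta_f$.
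\end{proof}

We write $Z_A$ for the theory corresponding to $\int_?A$. The coefficient system of a theory is that of its gluing functor.

\subsection{Main Theorem}

\begin{theorem}\label{thmmain}
Let $n\geq1$, let $\theta\colon B\to B\Or(n)$ be a tangential structure and let $\cat C$ have finite colimits. Then
\[
\Map(B,\cat C^\simeq)\longrightarrow\TFT^\theta_n(\cat C),\qquad A\longmapsto Z_A,
\]
is an inclusion of path components, and evaluation on disks is a retraction. For $n\neq2$ this map is an equivalence. For $n=2$ its image contains every theory whose coefficient system is spherical.
\end{theorem}

The proof rests on three propositions about a gluing presheaf $F$ with $Y=F(\R^n)$. We say that $F$ is \emph{local on cylinders} if $F(N\times\R)\to F^\loc(N\times\R)$ is an equivalence for every closed $N$.

\subparagraph{From cylinders to all manifolds.} A single handle cannot be cut off along a closed hypersurface. We therefore place it inside a surgery, modelled on the round handles of Asimov \cite{Asi}.

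\begin{proposition}\label{prophandle}
Suppose that $n\geq3$, or that $n=2$ and $Y$ is spherical. If $F$ is local on cylinders, then $F$ is local.
\end{proposition}

\begin{proof}
Call a $Y$-structure $s$ on $M$ \emph{good} if the fibre of $F(M)\to\Gamma(M;Y)$ over $s$ is contractible. In a gluing square the fibre for $N\times\R$ is contractible. So the fibre for $M$ is the product of those for $M_1$ and $M_2$, and $s$ is good if and only if both of its restrictions are. In particular, a good structure restricts to a good structure on every compact submanifold of codimension zero.

All structures on cylinders and on $D^n$ are good. So are all structures on $D^p\times Q$ with $p\geq1$ and $Q$ closed, because $\R^p$ is a retract of $S^{p-1}\times\R$ in $\Mfd_p$. By Morse theory it remains to treat elementary bordisms. Reading them backwards if necessary, we may assume that they have the form
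\[
W=\bigl(N\times[0,1]\bigr)\cup\bigl(D^p\times D^q\bigr),\qquad1\leq p\leq q,\quad p+q=n,
\]
with the handle attached along $S^{p-1}\times D^q\subset N\times\{1\}$. Note that $q\geq2$ if $n\geq3$. Let $s$ be a $Y$-structure on $W$.

Choose a compact domain $K\subset\inte D^q\times[\frac12,1)$ which is a copy of $S^1\times D^q$ if $n\geq3$ and a disk if $n=2$. Arrange that $Q=\partial K$ contains $D'\times\{\frac12\}$ for a small concentric disk $D'\subset D^q$. Put
\[
W_0=\bigl(N\times[0,1]\bigr)\setminus\bigl(S^{p-1}\times\inte K\bigr),\qquad X=W_0\cup_{S^{p-1}\times Q}\bigl(D^p\times Q\bigr).
\]
The manifold $X$ contains
\[
W'=\bigl(N\times[0,\tfrac14]\bigr)\cup\bigl(S^{p-1}\times D'\times[\tfrac14,\tfrac12]\bigr)\cup\bigl(D^p\times D'\bigr).
\]
Identifying $D^p$ with $(S^{p-1}\times[\frac12,1])\cup D^p$, we can also regard $W'$ as a submanifold of $W$. The inclusion $W'\subset W$ is an equivalence in $\Mfd_n$.

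It suffices to find a $Y$-structure on $X$ which agrees with $s$ on $W_0$ and on $W'$. Such a structure is good on $W_0$, since it is restricted there from a cylinder, and it is good on $D^p\times Q$. It is then good on $X$, hence on $W'$, and so $s$ is good.

Suppose first that $n\geq3$. We extend the inclusions of $TW_0$ and $TW'$ to a bundle map $TX\to TW$ and pull back $s$. Along $S^{p-1}\times Q$, this map is prescribed as the product of the identity of $TS^{p-1}$ with the map
\[
\beta\colon\R\oplus TQ\longrightarrow T\bigl([0,1]\times D^q\bigr)
\]
which sends the inward radial direction of $D^p$ to the inward normal of $K$. The Gauss map $Q\to S^q$ has degree $\pm\chi(K)=0$, and $Q\cong S^1\times S^{q-1}$ is connected. By Hopf's theorem the Gauss map is null-homotopic. It is so relative to $D'$, where it is constant and vertical. By homotopy lifting, $\beta$ is homotopic relative to $D'$, through bundle maps, to $\id_\R\oplus\tau$ for a bundle map $\tau\colon TQ\to TD^q$ at height $\frac12$. Use this homotopy on a collar of $S^{p-1}\times Q$ and use $\id\times\tau$ on the remainder of $D^p\times Q$. On $D^p\times D'$ the result is the given inclusion, up to reparametrizing the radius.

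Now let $n=2$. Then $S^0\times Q$ consists of two mirror-image circles in the rectangle $((S^0\times[0,1])\cup D^1)\times D^1\subset W$. We may take $s$ to be constant on this rectangle, with value $y$. In the product framing of the tube $D^1\times Q$, the structures prescribed on its two ends are the loops $\rho_y$ and $\rho_y^{-1}$. The structure prescribed on the strip $D^1\times D'$ is constant. A based homotopy $\rho_y\simeq\rho_y^{-1}$ provides the extension.
\end{proof}

\subparagraph{Surfaces.} In dimension two we show that every circle with $F$-structure can be made to cross, exactly once, a circle whose structure extends over a disk.

\begin{proposition}\label{propsurface}
If $n=2$ and $Y$ is spherical, then $F$ is local.
\end{proposition}

\begin{proof}
Let $U=S^1\times\R$. By Proposition~\ref{prophandle} it suffices to show that $F(U)\to F^\loc(U)$ is an equivalence. Let $e\colon U\to\R^2$ be the $\Or(2)$-equivariant embedding given by polar coordinates. Let $\iota$ be the reflection of $U$ in the factor $\R$, and let $m\in\Or(2)$ be the reflection fixing the base point of $S^1$. Call an $F$-structure on $U$ \emph{standard} if it lies in the component of $e^*y$ for some $y\in Y$.

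\emph{Step 1: We have $\iota^*e^*m^*y\simeq e^*y$ for every $y\in Y$.} Lemmas~\ref{lemone} and~\ref{lemcircle}(a) give $F(U)\simeq F'(S^1)\simeq\Map(\SO(2),Y_1)$. By equivariance, $e^*y$ corresponds to the loop $z\mapsto\sigma(z^*y)$, with $\sigma$ as in \eqref{eqsigma}. The map $\iota^*$ acts on loops through the action of $\diag(1,-1)$ on $Y_1$. By Lemma~\ref{lemcircle}(d) this action is homotopic to that of $\diag(-1,1)$, and $\diag(-1,1)^*\sigma\simeq\sigma m^*$ by equivariance. So $\iota^*e^*m^*y$ corresponds to the loop
\[
z\longmapsto\sigma(m^*z^*m^*y)=\sigma\bigl((z^{-1})^*y\bigr).
\]
The claim follows from $\rho_y^{-1}\simeq\rho_y$.

This has two consequences. First, being standard is invariant under both reflections of $U$, so a standard circle can be capped by a disk with $F$-structure on either side. Second, if two surfaces with $F$-structure contain disks with structures $y$ and $m^*y$, we can remove the centres and glue along $\iota$. This gives an $F$-structure on the connected sum.

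\emph{Step 2: A torus with two standard curves.} Let $y\in Y$. By Lemma~\ref{lemcircle}(a), $e^*y$ extends from a neighbourhood of $b=S^1\times\{0\}$ to a point $t\in F(S^1\times\T)^{h\T}$. Let $g$ be a gauge transformation of degree one of the trivial bundle $S^1\times\T$. Since $\overline F$ is local by Lemma~\ref{lemone}, we have $g^*t\simeq t$ by Lemma~\ref{lembundle}. Hence $t$ is also standard near $a_1=g(b)$. We choose $g$ linear, so that $a_1$ and $b$ meet transversally in one point. The torus is connected, so every point of it has a chart on which $t$ restricts to $m^*y$.

\emph{Step 3: Crossing a standard curve.} Let $x\in F(U)$ and let $a$ be the core of $U$. By Steps 1 and 2 we can form the connected sum of $(U,x)$ with such a torus, away from $a$, $a_1$ and $b$. Join $a$ to $a_1$ by an arc which otherwise avoids the three curves. A regular neighbourhood of the union of $a$, $a_1$ and the arc is a pair of pants. Its boundary consists of parallel copies of $a$ and $a_1$ and a third curve $a'$, which crosses $b$ once. Cap the copy of $a_1$ by a disk with $F$-structure. In the resulting annulus $a'$ is isotopic to $a$. So a suitably parametrized tubular neighbourhood of $a'$ carries the structure $x$.

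Let $W=U_a\cup U_b$ be the plumbing of two copies of $U$, a once-punctured torus. Using $e\colon U_b\to\R^2$, set
\[
\Delta(F)=F(W)\times_{F(U_b)}F(\R^2).
\]
A neighbourhood of $a'\cup b$ is a copy of $W$. We have therefore shown that the restriction $\Delta(F)\to F(U_a)$ is surjective on $\pi_0$.

\emph{Step 4: The composite $\Delta(F)\to F(U_a)\to F^\loc(U_a)$ is an equivalence.} Let $P\subset W$ be the complement of the core of $U_b$. Then $P\cap U_b=U_+\sqcup U_-$, where $e(U_+)$ is the exterior of the unit disk. The gluing square for $W=P\cup U_b$ gives
\[
\Delta(F)\simeq F(P)\times_{F(U_+)\times F(U_-)}F(\R^2).
\]
Let $P'=P\cup_{U_+}\R^2$. By the gluing square for $P'$, the space $\Delta(F)$ is the equalizer of two maps
\[
F(P')\times_{F(U_-)}F(\R^2)\rightrightarrows F(\R^2),
\]
namely restriction to $\R^2\subset P'$ and the second projection. But $P'$ is an annulus and $U_-\subset P'$ is an equivalence in $\Mfd_2$. Thus $\Delta(F)$ is the equalizer of two self-maps of $F(\R^2)$, naturally in $F$. It follows that $\Delta(F)\simeq\Delta(F^\loc)$. The latter is a space of sections over the homotopy pushout $W\cup_{U_b}\R^2$, and the map from $U_a$ to this pushout is a homotopy equivalence.

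\emph{Step 5: Conclusion.} By Steps 3 and 4, the map $F(U)\to F^\loc(U)$ is bijective on $\pi_0$. Let $\Phi$ be one of its fibres. The gluing presheaf
\[
\widetilde F=\Map(\Phi,F)\times_{\Map(\Phi,F^\loc)}F^\loc
\]
also has the value $Y$ on $\R^2$, so $\widetilde F(U)\to F^\loc(U)$ is bijective on $\pi_0$ as well. A point of $\widetilde F(U)$ is a point of $F^\loc(U)$ together with a map from $\Phi$ to the fibre of $F(U)$ over it. The points for which this map is null-homotopic form a union of components which surjects onto $\pi_0F^\loc(U)$. Hence these are all the points. In particular $\id_\Phi$ is null-homotopic, and $\Phi$ is contractible.
\end{proof}

\subparagraph{The Hopf fibration.} The inductive step uses that a fibre of the Hopf fibration lies in a ball.

\begin{proposition}\label{prophigh}
If $n\geq3$, then $F$ is local.
\end{proposition}

\begin{proof}
Let $\rho\in\pi_1\Aut(Y_1)$ be the class of the loop $\SO(2)\subset\Or(n-1)$. We claim that $\rho^2=1$. For $n\geq4$ this already holds in $\pi_1\SO(n-1)$. For $n=3$, conjugation by $\diag(1,-1,-1)$ carries $\rho$ to $\rho^{-1}$. By Lemma~\ref{lemcircle}(d) this matrix acts through the identity component of $\Aut(Y_1)$, so $\rho=\rho^{-1}$.

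Next, $\overline F$ is local. For $n\geq4$ this follows from Lemma~\ref{lemyoneda} by induction on $n$. For $n=3$, the gluing presheaf which Lemma~\ref{lemyoneda} associates with $\overline F$ has the value $Y_1\times B\T$ on $\R^2$, with $\Or(2)$ acting on the first factor; see the proof of Lemma~\ref{lembundle}. This space is spherical, so Proposition~\ref{propsurface} applies.

Consider the Hopf bundle $E=S^3\times\T^{n-3}\to P=S^2\times\T^{n-3}$. By Lemma~\ref{lembundle} we have $\overline F(E)\simeq\Gamma(P;Y_1)$. The bundle over $P$ with fibre $Y_1$ is pulled back from $S^2$, where it has clutching function $\rho^{\pm2}$. It is therefore trivial, and the restriction $\overline F(E)\to Y_1$ to a neighbourhood $\R^{n-1}\times\T$ of a fibre of $E$ has a section. This neighbourhood, if small enough, lies in a chart $\R^n\subset E$. So $j$ factors as
\[
Y_1\longrightarrow\overline F(E)\longrightarrow F(E)\longrightarrow F(\R^n)=Y\longrightarrow F(\R^{n-1}\times\T).
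\]
Let $\alpha\colon Y_1\to Y$ be the composite of the first three maps. It has a retraction by Lemma~\ref{lemcircle}(c). Restricting further to $\R^{n-1}\times\R$ shows that $\pi\colon Y_1\to Y$ is the composite of $\alpha$ with the equivalence induced by a self-embedding of $\R^n$. Thus $\pi$ has a retraction. It also has a section by Lemma~\ref{lemcircle}(b), so it is an equivalence.

For closed $N$, naturality of $\pi$ gives a commutative square
\[
\begin{tikzcd}
F'(N)\ar[r]\ar[d,"\pi"']&\Gamma(N;Y_1)\ar[d,"\pi"]\\
F(N\times\R)\ar[r]&\Gamma(N\times\R;Y).
\end{tikzcd}
\]
The top map and the two vertical maps are equivalences. Hence $F$ is local on cylinders, and Proposition~\ref{prophandle} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By Proposition~\ref{proptft} and Lemma~\ref{lemff}, the map in question is the inclusion of the local gluing functors into the space of all gluing functors. Lemma~\ref{lemyoneda} reduces locality to the case of gluing presheaves. This case is Lemma~\ref{lemone} for $n=1$, Proposition~\ref{propsurface} for $n=2$ and Proposition~\ref{prophigh} for $n\geq3$.
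\end{proof}

\subsection{Applications and counterexamples}

\subsubsection{Equivariant theories and sigma models}

Take $B=B\SO(n)\times BG$ and $\cat C=\EAlg$. For $n=2$, a coefficient system which factors through $BG$ is spherical. Theorem~\ref{thmmain} therefore gives a recognition principle in \emph{every} dimension: a $G$-equivariant theory is the higher Hochschild homology of an algebra with $G$-action if and only if the action of $\SO(n)\times G$ on the value of the disk factors through $G$.

For $\cat C=\cat S^\op$ and $n\neq2$, the theorem says that every oriented theory with values in spans of spaces is a sigma model $M\mapsto\Gamma(M;Y)$ for a unique $\SO(n)$-space $Y$. For spans of sets, sphericity is automatic. So the only oriented theories with values in the $(2,1)$-category of spans of sets are $M\mapsto Y^{\pi_0M}$, in all dimensions. In particular, a Frobenius pseudomonoid as in \cite{MM} can come from a functor on $\Cob(2)$ only if its multiplication is the diagonal span of a set.

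\subsubsection{Non-local theories of surfaces}

Let $Y$ be an $\Or(2)$-space and let $M$ be a compact connected surface with a $Y$-structure. Call a boundary circle \emph{cappable} if the structure extends over a disk attached to it. Let $\widehat M$ be the result of capping all cappable circles. The structure determines a component of $Y_{h\Or(2)}$. We call $M$ \emph{thin} if $S^2$ has a $Y$-structure in that component, or if $\chi(\widehat M)\geq0$. A disconnected surface is thin if all its components are.

\begin{proposition}\label{propthin}
The thin structures form a gluing subpresheaf $F^{\mathrm{thin}}\subset\Gamma(-;Y)$ with $F^{\mathrm{thin}}(\R^2)=Y$. It is not local unless $Y$ is spherical. Hence all gluing presheaves with value $Y$ on $\R^2$ are local if and only if $Y$ is spherical.
\end{proposition}

\begin{proof}
We may work in a component of $Y_{h\Or(2)}$ in which $S^2$ has no structure.

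Let $M'$ be a connected compact subsurface in the interior of a thin connected surface $M$. Each component of its complement in $\widehat M$ either has $\chi\leq0$ or is a disk capping a boundary circle of $M'$. So $\chi(\widehat{M'})\geq\chi(\widehat M)\geq0$, and $F^{\mathrm{thin}}$ is a subpresheaf.

For the gluing law it suffices to treat a connected surface $M$ obtained from a thin surface $M'$ by identifying two boundary circles $c_+$ and $c_-$. If neither is cappable, then $\chi(\widehat M)=\chi(\widehat{M'})\geq0$. They are not both cappable, since the two caps would form a sphere. Suppose that $c_+$ is capped by a disk $D$ and that $c_-$ is not cappable. Then $\chi(\widehat M)=\chi(\widehat{M'})-1$. The component $\Sigma$ of $\widehat{M'}$ containing $c_-$ is a disk, an annulus or a M\"obius band. It has no cappable boundary circle, and its structure near $c_-$ is that of $D$ near $\partial D$. An annulus with this structure at one end is equivalent to a collar in $D$, so it is cappable at the other end. This rules out the annulus. Applied to the orientation double cover, it also rules out the M\"obius band. So $\Sigma$ is a disk, $\chi(\widehat{M'})\geq1$, and $M$ is thin.

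Finally, the oriented surface $\Sigma_{2,1}$ of genus two with one boundary circle is parallelizable. It thus has a structure in the given component, and no such structure is thin. The last statement now follows from Proposition~\ref{propsurface}.
\end{proof}

\subsubsection{Non-local theories with values in \texorpdfstring{$E_\infty$}{E-infinity}-algebras}

\begin{theorem}\label{thmsharp}
Let $k$ be any field and $G$ any group. The map
\[
\Map\bigl(B\SO(n)\times BG,\EAlg^\simeq\bigr)\longrightarrow\Map^\otimes\bigl(G\text{-}\Cob(n),\Cospan(\EAlg)\bigr)
\]
is an equivalence for $n\neq2$, and is not surjective on $\pi_0$ for $n=2$.
\end{theorem}

In positive characteristic we will simply take cochains on $F^{\mathrm{thin}}$. In characteristic zero we need an auxiliary algebra.

Recall that a commutative algebra $O$ in a stable presentably symmetric monoidal category is \emph{idempotent} if $O\otimes O\to O$ is an equivalence. Being an $O$-algebra is then a property. Write $O\leq O'$ if $O$ is an $O'$-algebra. With this order the idempotent algebras form a distributive lattice whose top element is the unit $\one$; see \cite{BKS}. The meet is the tensor product, and the fibre of $\one\to O\vee O'$ is the tensor product of the fibres of $\one\to O$ and $\one\to O'$. Both operations commute with base change.

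Let $k$ have characteristic zero, so that $k[t]$ is a free $E_\infty$-algebra. Given an idempotent $R[t]$-algebra $O$, an $R$-algebra $T$ and $v\in\pi_0T$, we write $O(v)$ for the idempotent $T$-algebra obtained by base change along $t\mapsto v$. The next lemma provides a subgroup of the affine line that is cut out by an idempotent algebra. Its proof borrows the use of an idempotent ideal from almost ring theory \cite{GR}.

\begin{lemma}\label{lemalmost}
If $k$ has characteristic zero, there are $R\in\EAlg$ and an idempotent $R[t]$-algebra $O$ such that
\[
O(0)=R,\qquad O(2)\neq R,\qquad O(v)\wedge O(w)\leq O(v-w)\ \text{ over }R[v,w].
\]
\end{lemma}

\begin{proof}
\emph{Step 1: An example in a larger category.} Let $\cat P=\colim_m\prod_{i\geq m}\mathrm{Perf}(k)$ be the category of sequences of perfect complexes, with finitely many terms disregarded. Let $\cat V=\mathrm{Ind}(\cat P)$. This is a $k$-linear stable symmetric monoidal category. It is generated by the compact dualizable objects $V\in\cat P$, and its unit is compact and nonzero.

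Consider the algebras $O_j=\bigl(k[t]/t^{2^{i-j}}\bigr)_{i\geq j}$ in $\cat P$, and let $O_\infty=\colim_jO_j$ along the quotient maps. For $N\geq 1$, the map $k[t]/t^{2N}\to k[t]/t^N$ induces zero on $\mathrm{Tor}_1^{k[t]}(-,k)$. Applied in both variables, it also induces zero on $\mathrm{Tor}_1^{k[t]}(-,-)$. The relevant tensor products over $\one[t]$ are cofibres and can be computed termwise. It follows that $O_\infty$ is an idempotent $\one[t]$-algebra with $O_\infty(0)=\one$. We have $O_\infty(2)=0$ because $t-2$ is invertible in each $O_j$. The maps $O_j\to O_{j+1}\otimes O_{j+1}$ given by $t\mapsto v-w$ show that $O_\infty(v)\wedge O_\infty(w)\leq O_\infty(v-w)$.

\emph{Step 2: An algebra $S$ in $\cat V$.} Let $W_1=\bigoplus_V(V\oplus V^\vee)$ and $W_2=\bigoplus_VV\otimes V^\vee$, with sums over the equivalence classes of objects of $\cat P$. Set
\[
S_0=\one[r]\otimes_{\Sym W_2}\Sym W_1 .
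\]
Here $W_2$ maps to $\one\cdot r$ by evaluation and to $\Sym^2W_1$ as the evident direct summand. A map from $S_0$ to a commutative algebra $T$ consists of an element $r$ of $T$ and, for each $V$, a factorization of $r\cdot\id_{V\otimes T}$ through the $T$-module $T$.

Give $W_1$ weight one, and give $r$ and $W_2$ weight two. The part of $S_0$ of weight two is the pushout of $\one\leftarrow W_2\to\Sym^2W_1$. Therefore $r\colon\one\to S_0$ has a retraction in $\cat V$.

If $r\cdot\id$ factors through $T$, then so does $rr'\cdot\id$ for any $r'$. So the map $k[r]\to k[r]\otimes k[r]$ with $r\mapsto r\otimes r$ extends to a map $S_0\to S_0\otimes S_0$. Using tensor powers of these maps, define
\[
\Lambda=\colim_jk[r]^{\otimes2^j},\qquad S=\colim_jS_0^{\otimes2^j}.
\]
Then $S$ is a $\Lambda$-algebra. Let $\mathfrak m\subset\Lambda$ be the ideal generated by the variables of all stages. We record three facts.
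\begin{enumerate}
\item[(i)] The $\Lambda$-algebra $k=\Lambda/\mathfrak m$ is idempotent, so $k\otimes_\Lambda\mathfrak m=0$. Indeed, at each stage $\mathrm{Tor}_*(k,k)$ is an exterior algebra on the variables. The transition maps vanish in positive degrees because they send variables to products.
\item[(ii)] The idempotent $S$-algebra $\overline S=S\otimes_\Lambda k$ is not $S$. Indeed, the first variable $r$ vanishes in $\overline S$. Its image in each $S_0^{\otimes2^j}$ has a retraction, so it is nonzero in $S$ by compactness of $\one$.
\item[(iii)] For each variable $r'$ and each $V\in\cat P$, the map $r'\cdot\id_{V\otimes S}$ factors through $S$.
\end{enumerate}

\emph{Step 3: Passing to an algebra over $k$.} Let $R=\map(\one,S)\in\EAlg$, where $\map$ denotes the mapping complex. As $S$ is a compact $S$-module, the symmetric monoidal functor $-\otimes_RS\colon\Mod_R\to\Mod_S(\cat V)$ is fully faithful. We claim that its image contains $X\otimes_\Lambda\mathfrak m$ for every $S$-module $X$.

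Let $X'$ be the cofibre of the counit $\map_S(S,X)\otimes_RS\to X$. Then $\map_S(S,X')=0$, and it suffices to show that $X'\otimes_\Lambda\mathfrak m=0$. By (iii), the homotopy groups of $\map_S(V\otimes S,X')$ are annihilated by $\mathfrak m$. Compactness of $V$, fact (i) and the Tor spectral sequence \cite[Proposition~7.2.1.19]{HA} give
\[
\map_S(V\otimes S,X'\otimes_\Lambda\mathfrak m)\simeq\map_S(V\otimes S,X')\otimes_\Lambda\mathfrak m=0 .
\]
The modules $V\otimes S$ generate, so the claim follows.

Now let $O=(O_\infty\otimes S)\vee\overline S[t]$, an idempotent $S[t]$-algebra. The fibre of $S[t]\to O$ has the form $X\otimes_\Lambda\mathfrak m$. So $O$ comes from an idempotent $R[t]$-algebra. By Step 1 we have $O(0)=S$ and $O(2)=\overline S\neq S$, and the required inequality follows by distributivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsharp}]
By Theorem~\ref{thmmain} only $n=2$ remains. By Proposition~\ref{proptft}, and by forgetting $G$-bundles, it suffices to find a non-local gluing functor from oriented surfaces to $\EAlg$.

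\emph{Characteristic $p>0$.} Let $Y$ be the fibre of $B\SO(2)\to B\SO(2)\to B\Or(2)$, where the first map has degree $p^2$. It consists of two copies of $B(\Z/p^2)$. Since $p^2$ does not divide $2$, there is no $Y$-structure on $S^2$. The spaces $\Gamma(M;Y)$ and $F^{\mathrm{thin}}(M)$ are $p$-finite: they have finitely many components, each with finitely many nonzero homotopy groups, all of which are finite $p$-groups. On $p$-finite spaces, the cochain functor $C^*(-;k)$ turns finite limits into finite colimits in $\EAlg$, by convergence of the Eilenberg--Moore spectral sequence \cite{Dwy}. So $M\mapsto C^*(F^{\mathrm{thin}}(M);k)$ is a gluing functor. Its value on $\Sigma_{2,1}$ is zero. The local functor with the same coefficients has the value $C^*(\Gamma(\Sigma_{2,1};Y);k)\neq0$.

\emph{Characteristic zero.} Take $R$ and $O$ from Lemma~\ref{lemalmost}. For an oriented surface $M$ and $T\in\EAlg$, consider the space of pairs $\xi$ consisting of a map $M\to\Map(R,T)$ and a null-homotopy of the Euler class
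\[
M\longrightarrow B\SO(2)=K(\Z,2)\longrightarrow\Omega^\infty\Sigma^2T .
\]
This is a space of sections over $M$. As a functor of $T$ it is a finite limit of corepresentable functors. It is therefore corepresented by an algebra $F_0(M)$, and $F_0$ is a local gluing functor.

Let $M$ be connected, with $b$ boundary circles. A pair $\xi$ determines a map $R\to T$ up to homotopy. It also determines the relative Euler numbers $v_1,\dots,v_b\in\pi_0T$ of disks attached to the boundary circles. Define the idempotent $T$-algebra
\[
O_\xi=O(2)\vee\bigvee_{\substack{J\subset\{1,\dots,b\}\\|J|\geq-\chi(M)}}\ \bigwedge_{j\in J}O(v_j),
\]
and call $\xi$ \emph{admissible} if $O_\xi=T$. The formation of $O_\xi$ commutes with base change. So the admissible pairs are corepresented by the idempotent $F_0(M)$-algebra $F(M)$ attached to the universal pair. For disconnected $M$ we ask for admissibility on each component, and $F(M)$ is the corresponding tensor product.

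We check that admissibility is preserved by restriction and by gluing. Fix $\xi$ on a connected surface $M$. An element of a distributive lattice is the top element if and only if it lies in every prime filter. For a prime filter $\mathfrak p$ of idempotent $T$-algebras, the set $H=\{v\in\pi_0T\mid O(v)\in\mathfrak p\}$ is a subgroup by Lemma~\ref{lemalmost}. Put $L=\pi_0T/H$, and choose a map of chain complexes of abelian groups $T\to L$ inducing the projection. It turns $\xi$ into a $Y_{\mathfrak p}$-structure, where $(Y_{\mathfrak p})_{h\Or(2)}$ is the fibre of the Euler class $B\SO(2)\to K(L,2)$. The sphere has a $Y_{\mathfrak p}$-structure if and only if $2\in H$. A boundary circle of a subsurface is cappable if and only if its relative Euler number lies in $H$. Hence $\xi$ is admissible on a subsurface of $M$ if and only if this subsurface is thin for every $\mathfrak p$. Both properties now follow from Proposition~\ref{propthin}.

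By the Yoneda lemma, $F$ is a gluing functor with a map $F_0\to F$. This map is an equivalence on disks, since every pair on a disk is admissible. If $F$ were local, it would be an equivalence on all surfaces. But take $M=\Sigma_{2,1}$ and $T=R$, with the constant map to $\id_R$ and any null-homotopy of the Euler class. Then $O_\xi=O(2)\neq R$, so this pair is not admissible. Thus $F$ is not local.
\end{proof}

\begin{thebibliography}{HHLN}
\small
\bibitem[AF]{AF} D.~Ayala, J.~Francis. \emph{Factorization homology of topological manifolds}. J. Topol. 8 (2015). arXiv:1206.5522.
\bibitem[Asi]{Asi} D.~Asimov. \emph{Round handles and non-singular Morse--Smale flows}. Ann. of Math. 102 (1975).
\bibitem[BKS]{BKS} P.~Balmer, H.~Krause, G.~Stevenson. \emph{The frame of smashing tensor-ideals}. Math. Proc. Cambridge Philos. Soc. 168 (2020).
\bibitem[BSZ]{BSZ} S.~Barkan, J.~Steinebrunner, A.~Y.~Zhang. \emph{Open 2D TFTs admit initial open-closed extensions}. arXiv:2509.02553.
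\bibitem[CHS]{CHS} D.~Calaque, R.~Haugseng, C.~Scheimbauer. \emph{The AKSZ construction in derived algebraic geometry as an extended topological field theory}. arXiv:2108.02473.
\bibitem[CS]{CS} D.~Calaque, C.~Scheimbauer. \emph{A note on the $(\infty,n)$-category of cobordisms}. Algebr. Geom. Topol. 19 (2019), 533--655.
\bibitem[Dwy]{Dwy} W.~G.~Dwyer. \emph{Strong convergence of the Eilenberg--Moore spectral sequence}. Topology 13 (1974).
\bibitem[GR]{GR} O.~Gabber, L.~Ramero. \emph{Almost ring theory}. Lecture Notes in Math. 1800, Springer, 2003.
\bibitem[GTZ]{GTZ} G.~Ginot, T.~Tradler, M.~Zeinalian. \emph{Derived higher Hochschild homology, topological chiral homology and factorization algebras}. arXiv:1011.6483.
\bibitem[Hau]{Hau} R.~Haugseng. \emph{Iterated spans and classical topological field theories}. Math. Z. 289 (2018). arXiv:1409.0837.
\bibitem[HHLN]{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens, J.~Nuiten. \emph{Two-variable fibrations, factorisation systems and $\infty$-categories of spans}. arXiv:2011.11042.
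\bibitem[Hin]{Hin} V.~Hinich. \emph{Dwyer--Kan localization revisited}. Homology Homotopy Appl. 18 (2016).
\bibitem[Lur1]{LurTFT} J.~Lurie. \emph{On the classification of topological field theories}. Current Developments in Mathematics 2008, International Press, 2009.
\bibitem[Lur2]{HA} J.~Lurie. \emph{Higher Algebra}. 2017.
\bibitem[MM]{MM} S.~E.~Marx, R.~A.~Mehta. \emph{Coherent span-valued 2D TQFTs}. arXiv:2512.24887.
\bibitem[MW]{MW} L.~M\"uller, L.~Woike. \emph{Equivariant higher Hochschild homology and topological field theories}. arXiv:1809.06695.
\bibitem[SP]{SP} C.~Schommer-Pries. \emph{Tori detect invertibility of topological field theories}. Geom. Topol. 22 (2018). arXiv:1511.01772.
\end{thebibliography}

\end{document}
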